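\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,theorem,a4,parskip}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\e}{\varepsilon}
\newcommand{\Fr}{\mathrm{Frob}}
\newcommand{\Gal}{\mathop{\rm Gal}\nolimits}
\newcommand{\Res}{\mathop{\rm Res}\nolimits}
\newcommand{\qed}{\hfill\ensuremath{\Box}}

\theoremstyle{break}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Smooth equations for Kummer threefolds and CM newforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
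\maketitle

\begin{abstract}
We give a short proof of the theorem of Cynk and Sch\"utt that every rational newform of weight four with complex multiplication by a field of class number one or three occurs in a Calabi--Yau threefold over $\Q$. The threefold is written down as a smooth complete intersection, and the newform is read off from the Galois action on its holomorphic three-form.
\end{abstract}

\section{Introduction}

In \cite{CS}, Cynk and Sch\"utt realised all known rational CM newforms of weight 4 in Calabi--Yau threefolds over $\Q$, apart from those belonging to a single field. Realisation means that the $L$-series of the form is a factor of the zeta function. Their threefolds resolve Borcea's quotients of products of three elliptic curves \cite{B}, which Cynk and Hulek had used for class number one \cite{CH}. Class number three is reached through a Weil restriction.

In this paper we keep the Weil restriction and simplify both the geometry and the arithmetic. Instead of forming a quotient and resolving it, we attach to three curves $y_i^2=f_i(x_i)$ the equations
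\begin{equation}\label{eq:aff}
t_2t_3=f_1(x_1),\qquad t_1t_3=f_2(x_2),\qquad t_1t_2=f_3(x_3).
\end{equation}
Their homogenisation is already smooth. It has trivial canonical class by adjunction, and it descends by symmetry. We then study only the line $H^{3,0}$, on which the Galois group of the CM field acts by a character. This removes the need for $\Q$-curves, for the computation of $H^3$, and for the descent of its eight Frobenius eigenvalues from the Hilbert class field.

\begin{Theorem}[Cynk--Sch\"utt]\label{thm}
Let $g$ be a newform of weight 4 with rational coefficients and CM by an imaginary quadratic field $K$ of class number one or three. Then there is a smooth projective Calabi--Yau threefold $X$ over $\Q$ such that the Galois representation $H^3(X)$ has a direct summand with $L$-series $L(g,s)$.
\end{Theorem}

This contains \cite[Thm.~1]{CS}. Indeed, the CM field of a rational newform of weight 4 has class group of exponent dividing 3, and the only known such field of class number greater than three is $\Q(\sqrt{-4027})$ (see \cite{Sch}). That field is excluded there as it is here. The proof includes all twists, also the quartic and sextic ones, and uses no result of \cite{CH}, \cite{CS} or \cite{Sch}. We do not determine the complementary factor of the $L$-series, which is computed in \cite{CS} but plays no role in the theorem.

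The threefold itself is not new. Our four local charts are those of the blow-up in \cite[\S4]{CS}, and the $t_i$ are the usual monomial ratios on the Hilbert scheme of $(\Z/2\Z)^2$-orbits in $\C^3$ \cite{N,CR}. The point is that three global equations produce exactly these charts. A different presentation, in a much larger toric variety, is given in \cite[\S2.4.1]{BG}. For $f_i=x_i^2-1$, the system (\ref{eq:aff}) describes Diophantine triples, and its relation to $w^2=f_1f_2f_3$ is used in \cite{KN}. Taking determinants over the CM field is also a classical device; see \cite{FG} for a recent application to abelian threefolds.

Section \ref{s:eq} defines the threefold and its model over $\Q$, and section \ref{s:CY} shows that it is Calabi--Yau. Theorem \ref{thm} is proved in section \ref{s:mod}. The last section writes out the equations for $\Q(\sqrt{-23})$.

\section{Kummer threefolds and Weil restrictions}
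\label{s:eq}

We view $\bar\Q$ inside $\C$ and write $\Gamma_F=\Gal(\bar\Q/F)$ for a number field $F$. Throughout, $\{i,j,k\}=\{1,2,3\}$. Consider three elliptic curves
\[
E_i:\;\; y_i^2=f_i(x_i),\qquad f_i\in\bar\Q[x],\quad \deg f_i=3,
\]
and put $A=E_1\times E_2\times E_3$. We regard $f_i$ as a section of $\OO_{\PP^1}(4)$ with four simple zeros, one of them at infinity. Then $y_i$ takes values in $\OO_{\PP^1}(2)$.

Let $B=(\PP^1)^3$, and let $L_i$ be the pull-back of $\OO(2)$ from the $i$-th factor. The lines in $L_i\oplus(L_j\otimes L_k)$ form a $\PP^1$-bundle over $B$ with fibre coordinates $(u_i:v_i)$. Let $P$ be the fibre product of these three bundles. It is a smooth projective sixfold.

\begin{Definition}
The Kummer threefold of $(E_1,E_2,E_3)$ is the subscheme $X\subset P$ given by
\begin{equation}\label{eq:X}
v_jv_k=f_i(x_i)\,u_ju_k\qquad(i=1,2,3).
\end{equation}
\end{Definition}

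Setting $t_i=v_i/u_i$ gives back (\ref{eq:aff}). There is a rational map over $B$
\[
\pi:A\dashrightarrow X,\qquad (u_i:v_i)=(y_i:y_jy_k).
\]
It is invariant under the group $G\cong(\Z/2\Z)^2$ which changes the signs of an even number of the $y_i$.

\begin{Lemma}[Descent]\label{Lem:descent}
Suppose that $\Gamma_\Q$ acts continuously on $\{1,2,3\}$ with $f_i^\sigma=f_{\sigma(i)}$. Then $A$, $X$ and $\pi$ descend to $\Q$.
\end{Lemma}

\emph{Proof:} The variety $P$ is defined over $\Q$, and so is the action of $S_3$ on $P$ by permutation of the indices. Let $\sigma\in\Gamma_\Q$ act on $P$ and on $A$ by conjugating all coordinates and moving those of index $i$ to index $\sigma(i)$. This semilinear action permutes the equations (\ref{eq:X}) and commutes with $\pi$. The schemes are projective, so Galois descent applies. \qed

We shall use two cases. Either all $E_i$ are defined over $\Q$ and the indices are fixed, or the $E_i$ are the conjugates of a curve $E$ over a cubic field $F$. In the second case the model of $A$ is $\Res_{F/\Q}E$.

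\section{Smoothness and the Calabi--Yau property}
\label{s:CY}

A Calabi--Yau threefold is a smooth projective geometrically connected threefold with trivial canonical bundle and $h^{1,0}=h^{2,0}=0$. These conditions can be checked over $\C$.

\begin{Proposition}\label{Prop:CY}
$X$ is a Calabi--Yau threefold, and $\pi$ induces a birational map $A/G\dashrightarrow X$.
\end{Proposition}

\emph{Proof:} Near any point of $\PP^1$ we can trivialise $\OO(2)$ so that $f_i$ becomes a function $z_i$ with non-vanishing derivative. At a zero of $f_i$ this is automatic. Elsewhere we use that a change of trivialisation multiplies $f_i$ by the square of an arbitrary unit. Thus $z_1,z_2,z_3$ are local holomorphic coordinates on $B$.

If $u_i=0$ at a point of $X$, then $v_i\neq0$, so (\ref{eq:X}) gives $v_j=v_k=0$ and hence $u_ju_k\neq 0$. Therefore $X$ is covered by charts of two kinds, in which (\ref{eq:X}) reads as follows:
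\[
\begin{array}{c|c|c|c}
\text{chart} & \text{equations} & \text{free coordinates} & z_1z_2z_3\\
\hline
u_1=u_2=u_3=1 & z_1=v_2v_3,\;\; z_2=v_1v_3,\;\; z_3=v_1v_2 & v_1,v_2,v_3 & (v_1v_2v_3)^2\\
v_i=u_j=u_k=1 & v_j=z_ku_i,\;\; v_k=z_ju_i,\;\; z_i=v_jv_k & u_i,z_j,z_k & (u_iz_jz_k)^2
\end{array}
\]
In each chart the equations express three coordinates as functions of the other three. So $X$ is a smooth complete intersection of dimension three. By the last column, the open set $X^\circ=\{f_1f_2f_3\neq0\}$ is dense.

On $X^\circ$ no $u_i$ vanishes, and $(t_1t_2t_3)^2=f_1f_2f_3$. The preimages under $\pi$ of a point of $X^\circ$ are the choices of square roots $y_i$ of $f_i(x_i)$ with $y_1y_2y_3=t_1t_2t_3$. They form one $G$-orbit of length four. Hence $X$ is irreducible and birational to $A/G$.

A rational map from $A$ to a projective variety is defined outside codimension two. Thus $\pi^*$ embeds $H^0(X,\Omega^q)$ into $H^0(A,\Omega^q)^G$, which is zero for $q=1,2$.

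Finally, let $U_i$ and $V_i$ be the divisors $u_i=0$ and $v_i=0$ on $P$. Then $K_P=K_B-\sum(U_i+V_i)$, and the $i$-th equation has class $V_j+V_k$. By adjunction,
\[
K_X=\Big(K_B+\sum(V_i-U_i)\Big)\Big|_X.
\]
The sum is the divisor of $t_1t_2t_3$, a rational section of the pull-back of $L_1\otimes L_2\otimes L_3\cong\OO(-K_B)$. So $K_X$ is trivial. \qed

The fundamental group is a birational invariant of smooth projective varieties. Hence $X$ is also simply connected, like the threefolds of \cite{CH} (see \cite[Prop.~2.8]{PS}).

We turn to cohomology. Fix a prime $\ell$ and an embedding $\Q_\ell\subset\C$. For a smooth projective variety $Y$ over $\Q$, comparison with \'etale cohomology gives a $\C$-linear action of $\Gamma_\Q$ on $H^n(Y)=H^n(Y(\C),\C)$. Frobenius elements are geometric, and Euler factors at $p$ are computed with $\ell\neq p$. None of our varieties will depend on $\ell$. Put
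\[
T(Y)=H^{3,0}(Y)\oplus H^{0,3}(Y).
\]

\begin{Corollary}\label{Cor:T}
In the situation of Lemma \ref{Lem:descent}, suppose that $T(A)$ is stable under $\Gamma_\Q$. Then $T(X)$ is a direct summand of the Galois representation $H^3(X)$, isomorphic to $T(A)$.
\end{Corollary}

\emph{Proof:} The closure $Z\subset A\times X$ of the graph of $\pi$ is defined over $\Q$, so it induces an equivariant map $Z_*:H^3(A)\to H^3(X)$. Let $\omega\neq0$ be a holomorphic 3-form on $X$ and $\omega_A$ its pull-back to $A$. These forms agree on $Z$, which has degree four over $X$. For every closed 3-form $\eta$ on $X$ we get
\[
\int_X Z_*\omega_A\wedge\eta=\int_Z\omega_A\wedge\eta=4\int_X\omega\wedge\eta.
\]
Thus $Z_*\omega_A=4\omega$, and likewise $Z_*\bar\omega_A=4\bar\omega$. So $Z_*$ maps $T(A)$ isomorphically onto $T(X)$. The cup product is non-degenerate on $T(X)$, and $\Gamma_\Q$ preserves it up to scalars. Hence $T(X)^\perp$ is a stable complement. \qed

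\section{Modularity of $T(X)$ in the CM case}
\label{s:mod}

Let $g$ be as in Theorem \ref{thm}. We fix the following notation:

\begin{tabular}{ll}
$K$ & the CM field of $g$, of discriminant $d$ and class number $h\in\{1,3\}$\\
$F$ & $\Q(j(\OO_K))$, a real field of degree $h$\\
$H$ & $KF$, the Hilbert class field of $K$\\
$E$ & any curve $y^2=x^3+ax+b$ over $F$ with invariant $j(\OO_K)$\\
$[\alpha]$ & the endomorphism acting on holomorphic 1-forms by $\alpha\in\OO_K$\\
$c$ & complex conjugation in $\Gamma_\Q$
\end{tabular}

The normalisation of $[\alpha]$ implies $[\alpha]^\sigma=[\sigma\alpha]$ on $E^\sigma$ for $\sigma\in\Gamma_\Q$.

A Hecke character of $K$ of type $m$ is a character $\phi$ of the group of fractional ideals prime to some modulus, such that $\phi(\alpha\OO_K)=\alpha^m$ whenever $\alpha\equiv1$ to that modulus. We write $L(\phi,s)$ for the primitive $L$-series. It is also the $L$-series of the $\ell$-adic character of $\Gamma_K$ which sends $\Fr_\p$ to $\phi(\p)$ for almost all $\p$ \cite[Ch.~II]{Se}. We denote both characters by the same letter. Type $0$ corresponds to finite order. We need two classical theorems.

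\begin{itemize}
\item (Ribet \cite[Prop.~4.4, Thm.~4.5]{R}) There is a Hecke character $\phi$ of $K$ of type 3 with $L(g,s)=L(\phi,s)$.
\item (Deuring, see \cite[Ch.~II, \S\S9--10]{Si}) There is a $K^*$-valued character $\psi$ of the fractional ideals of $H$ prime to some modulus, with $\psi(\beta\OO_H)=\mathrm{N}_{H/K}(\beta)$ for $\beta\equiv1$, such that $[\psi(\gP)]$ reduces to the Frobenius endomorphism of $E$ modulo $\gP$ for almost all primes $\gP$.
\end{itemize}

The last property shows that $\Fr_\gP$ acts on $H^{1,0}(E)$ by $\psi(\gP)$. It also shows that the character of $E^\sigma$ is $\gP\mapsto\sigma(\psi(\sigma^{-1}\gP))$. Since $E^c=E$, we have $\psi(\bar\gP)=\overline{\psi(\gP)}$.

\begin{Proposition}\label{Prop:mod}
There is a triple of elliptic curves as in Lemma \ref{Lem:descent} such that $T(A)$ is stable under $\Gamma_\Q$ and
\[
L(T(A),s)=L(g,s).
\]
\end{Proposition}

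\emph{Proof:} We start with the triple $(E,E,E)$ if $h=1$, and with the three conjugates of $E$ if $h=3$. It will be twisted in the last step.

\textbf{Step 1.}\;\; The line $H^{3,0}(A)$ is stable under $\Gamma_K$, and $T(A)$ is the representation of $\Gamma_\Q$ induced from it.

Let $[\sqrt d]$ act diagonally on $A$. Its eigenspaces in $H^1(A)$ are $H^{1,0}(A)$ and $H^{0,1}(A)$, with eigenvalues $\pm\sqrt d$. The elements of $\Gamma_K$ commute with $[\sqrt d]$, so they preserve both spaces. The other elements of $\Gamma_\Q$ anticommute with it, so they exchange them. Now take third exterior powers.

\textbf{Step 2.}\;\; $\Gamma_K$ acts on $H^{3,0}(A)$ through the Hecke character $\chi(\ia)=\psi(\ia\OO_H)^{3/h}$ of type 3.

The type is 3 because $\mathrm{N}_{H/K}(\alpha)=\alpha^h$ for $\alpha\in K$. The line $H^{3,0}(A)$ is the exterior product of the lines $H^{1,0}(E_i)$, which settles the case $h=1$. Let $h=3$, so that $\Gal(H/K)$ permutes the $E_i$ cyclically. We discard finitely many primes $\p$ of $K$.

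If $\p$ splits in $H$, then $\Fr_\p$ preserves the three lines and acts on them by the three numbers $\psi(\gP)$ with $\gP\mid\p$. Their product is $\chi(\p)$. If $\p$ is inert in $H$, then $\Phi=\Fr_\p$ permutes the lines cyclically, and $\Phi^3$ is a Frobenius element at $\p\OO_H$. For $0\neq e\in H^{1,0}(E)$ we obtain
\[
\Phi(e\wedge\Phi e\wedge\Phi^2e)=\Phi^3e\wedge\Phi e\wedge\Phi^2e=\chi(\p)\;e\wedge\Phi e\wedge\Phi^2e.
\]

\textbf{Step 3.}\;\; The finite order character $\e=\phi/\chi$ of $\Gamma_K$ has values in $\OO_K^*$, and $\e(c\sigma c)=\overline{\e(\sigma)}$.

Let $p\OO_K=\p\bar\p$ be a split prime which is prime to the moduli. The Euler factor of $g$ at $p$ shows that $\phi(\p)$ and $\phi(\bar\p)$ are the roots of a quadratic polynomial over $\Q$. Write $\p^m=\alpha\OO_K$ with $m>0$ and $\alpha\equiv1$. Then $\phi(\p)^m=\alpha^3$ lies in $K$, but not in $\Q$, since $\p\neq\bar\p$. Hence $\Q(\phi(\p))=K$ and $\phi(\bar\p)=\overline{\phi(\p)}$.

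By the properties of $\psi$, we also have $\chi(\p)\in K$ and $\chi(\bar\p)=\overline{\chi(\p)}$. This proves the claim for $\sigma=\Fr_\p$. These primes $\p$ have density one in $K$, so Chebotarev's theorem gives it for all $\sigma$.

\textbf{Step 4.}\;\; A twist of the triple replaces $\chi$ by $\phi$.

By Hilbert's Theorem 90, there is $\delta\in\bar\Q^*$ with $\sigma\delta=\e(\sigma)\delta$ for all $\sigma\in\Gamma_K$. By Step 3, $\bar\delta$ satisfies the same relation. Replacing $\delta$ by $\delta+\bar\delta$, or by $\sqrt d\,\delta$ if this sum vanishes, we can take $\delta$ real. Then $\delta^n\in K\cap\mathbb{R}=\Q$, where $n=\#\OO_K^*\in\{2,4,6\}$. Since $b=0$ if $n=4$ and $a=0$ if $n=6$, the curve
\[
E':\;\; y^2=x^3+\delta^4a\,x+\delta^6b
\]
is defined over $F$. If $h=1$, take the new triple $(E',E,E)$. If $h=3$, take the three conjugates of $E'$; here $n=2$, so $\delta^2\in\Q$ and $\e^2=1$.

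In either case, $h$ factors of $A$ have been replaced through the isomorphism $\theta(x,y)=(\delta^2x,\delta^3y)$. For $\zeta\in\OO_K^*$, the automorphism $(x,y)\mapsto(\zeta^2x,\zeta^3y)$ is $[\zeta]^{-1}$, as its effect on $dx/y$ shows. On points we therefore have
\[
\sigma\circ\theta=\theta\circ[\e(\sigma)]^{-1}\circ\sigma\qquad(\sigma\in\Gamma_K).
\]
Since $H^1$ is dual to the Tate module, each replaced factor multiplies the character on $H^{3,0}$ by $\e$. The new character is $\chi\e^h=\chi\e=\phi$.

Step 1 applies equally to the new triple. Induction preserves $L$-series, so now $L(T(A),s)=L(\phi,s)=L(g,s)$. \qed

To deduce Theorem \ref{thm}, let $X$ be the Kummer threefold of this triple. It is defined over $\Q$ by Lemma \ref{Lem:descent} and Calabi--Yau by Prop.~\ref{Prop:CY}. By Cor.~\ref{Cor:T}, $T(X)$ is a direct summand of $H^3(X)$ with $L$-series $L(g,s)$. \qed

\begin{Remark}
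For $h=3$, Step 2 is a case of the classical formula for the determinant of an induced representation in terms of the transfer. Step 3 reproves the small part of Sch\"utt's classification \cite[Lem.~2.2, Thm.~2.4]{Sch} that the argument requires.
\end{Remark}

\section{Equations for CM by $\Q(\sqrt{-23})$}
\label{s:23}

For a curve $y^2=f(x)$ over a cubic field $F$, the affine system (\ref{eq:aff}) has a compact form over $\Q$. Let $x$ and $t$ be variables in the three-dimensional $\Q$-algebra $F$. The expression $t^\#=\mathrm{N}_{F/\Q}(t)/t$ is a quadratic polynomial in the coordinates of $t$, with conjugates $t_2t_3$, $t_1t_3$, $t_1t_2$. So (\ref{eq:aff}) becomes $t^\#=f(x)$.

For $K=\Q(\sqrt{-23})$ we have $F=\Q(\alpha)$ with $\alpha^3=\alpha+1$. Completing the square in the equation of Gross's curve, as quoted in \cite[\S6]{CS}, gives
\[
f(x)=4x^3+(\alpha^2+2\alpha+9)x^2-(46\alpha^2+102\alpha+60)x-(291\alpha^2+392\alpha+244).
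\]
Write $t=r_0+r_1\alpha+r_2\alpha^2$ and $x=s_0+s_1\alpha+s_2\alpha^2$. For $D\in\Q^*$, the equation $t^\#=Df(x)$ reads
\[
(r_0+r_2)^2-r_1(r_1+r_2)+(r_2^2-r_0r_1)\,\alpha+(r_1^2-r_0r_2-r_2^2)\,\alpha^2=D\,f(s_0+s_1\alpha+s_2\alpha^2).
\]
The coefficients of $1,\alpha,\alpha^2$ give three equations in $\mathbb{A}^6_\Q$. They define an open subset of the smooth Calabi--Yau threefold $X_D$ attached to the quadratic twist $y^2=Df(x)$. By Step 4, every rational newform of weight 4 with CM by $\Q(\sqrt{-23})$ is realised in some $X_D$.

\end{document}
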